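\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Hyperovals defined by short formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every hyperoval in $\bP^2(\F_q)$, with $q=2^h$, is defined by a polynomial $f(X)$. For each fixed $w$, we determine the hyperovals for which the exponents of $f(X)$ have at most $w$ nonzero binary digits in total, provided that $\deg(f)\le q/C$ and that all prime factors of $h$ exceed $C$, where $C$ depends only on $w$. The coefficients of $f(X)$ are arbitrary. Only the translation, Segre, Glynn and Cherowitzo hyperovals occur. For all large $h$, the same conclusion holds for polynomials of bounded degree in $X,X^\gamma,\dots,X^{\gamma^{m-1}}$, where $m$ is fixed and $\gamma$ is an $m$-th root of the Frobenius automorphism.
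\end{abstract}

\maketitle

\section{Introduction}

Let $q=2^h$. A \emph{hyperoval} in $\bP^2(\F_q)$ consists of $q+2$ points with no three on a line. Up to a change of coordinates, every hyperoval equals
\[
\cS_f:=\{(c:f(c):1):c\in\F_q\}\cup\{(1:0:0),(0:1:0)\}
\]
for some $f(X)\in\F_q[X]$ of degree less than $q$. Classifying hyperovals is a long-standing open problem \cite[Ch.~8]{Hirschfeld}. It has been solved for polynomials of small degree. After the monomial case was treated in \cite{HM,Z}, Caullery and Schmidt \cite{CS} showed that $X^{2^i}$ and $X^6$ are essentially the only examples of degree less than $\frac12q^{1/4}$. Ding and Zieve \cite{DZ} extended this to degree $q^{1/4}$, using only the lines through a few points.

These results do not reach the hyperovals of Glynn and Cherowitzo, whose usual polynomials have degree greater than $\sqrt q$. Those polynomials are simple in another sense: they are short expressions in automorphisms of $\F_q$. In this paper we determine which such expressions define hyperovals.

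\begin{defn}
The \emph{weight} of a polynomial is the total number of ones in the binary expansions of the degrees of its terms.
\end{defn}

Thus a polynomial of bounded degree in boundedly many $X^{2^i}$ has bounded weight after reduction modulo $X^q-X$, however large the integers $i$ are. In the next definition, $\gamma$ and $\sigma$ are powers of $2$, and exponents and congruences are read modulo $q-1$.

\begin{defn}\label{standard}
We call $f(X)\in\F_q[X]$ \emph{standard} if $f=\rho\circ g\circ\eta$, where $\rho,\eta\in\F_q[X]$ have degree one and $g(X)$ is one of the following:
\begin{enumerate}
\item $X^{2^i}$, with $\gcd(i,h)=1$;
\item $X^{\gamma+\gamma^2+\dots+\gamma^m}$, with $\gamma^m\equiv2$ and $1\le m<h$;
\item $X^6$, with $h$ odd;
\item $X^{\gamma+\gamma^2}$, with $\gamma^4\equiv 2$;
\item $X^{3\sigma+4}$, with $\sigma^2\equiv2$;
\item $X^{3\sigma+4}+X^{\sigma+2}+X^\sigma$, with $\sigma^2\equiv2$.
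\end{enumerate}
\end{defn}

All of these define hyperovals. Items (1) and (2) describe the translation hyperovals in two coordinate systems, since the exponent in (2) is $\gamma/(\gamma-1)$. These and (3) are due to Segre (see \cite[Ch.~8]{Hirschfeld}), items (4) and (5) to Glynn \cite{G1}, and (6) to Cherowitzo \cite{Ch}. Our main result is a converse.

\begin{thm}\label{main}
For every $w$ there is a constant $C$ with the following property. Let $q=2^h$, where $h>1$ and every prime factor of $h$ exceeds $C$. If $f(X)\in\F_q[X]$ has weight at most $w$ and degree at most $q/C$, then the following are equivalent:
\begin{enumerate}
\item $\cS_f$ is a hyperoval;
\item $f(X)$ is standard.
\end{enumerate}
\end{thm}

No relation among the automorphisms occurring in $f(X)$ is assumed. In particular, the roots of Frobenius in Definition~\ref{standard} are forced by the geometry. If $f(X)$ is given in terms of such a root, then the hypothesis on the prime factors of $h$ is unnecessary.

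\begin{thm}\label{twisted}
For all positive integers $m,n$ there is a constant $C$ with the following property. Let $q=2^h$ with $h>C$, let $\gamma$ be a power of $2$ with $\gamma^m\equiv2\pmod{q-1}$, and let $f(X)$ be the reduction modulo $X^q-X$ of $F(X,X^\gamma,\dots,X^{\gamma^{m-1}})$, where $F$ is a polynomial over\/ $\F_q$ of degree at most $n$. Then $\cS_f$ is a hyperoval if and only if $f(X)$ is standard.
\end{thm}

The case $m=1$ of Theorem~\ref{twisted} follows from \cite{CS}, and includes the Segre--Bartocci conjecture proved in \cite{HM,Z}. The closest earlier results allowing large degree are Payne's classification of the additive examples \cite{Payne}, and the classifications of the monomial examples of weight two by Cherowitzo and Storme \cite{ChS} and of weight three by Vis \cite{Vis}. These hold for every $q$. Our theorems require $q$ to be large, but allow any fixed number of terms and digits, with arbitrary coefficients. We know of no earlier characterization of Cherowitzo's hyperovals in a class of this generality.

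We do not treat unbounded weight. So our results neither contain the theorem of \cite{DZ} nor settle Glynn's conjecture \cite{G1} that all monomial hyperovals are known. We also do not know whether the hypotheses on $\deg(f)$ and on the prime factors of $h$ can be dropped from Theorem~\ref{main} when $h$ is large.

The proof starts from Glynn's criterion \cite{G2}, which forbids certain terms in powers of $f(X)$. We study these powers through binary addition with carries, as in \cite{EHKX,HX}. We build forbidden terms out of blocks of digits which can be joined end to end. If the lengths of the blocks satisfy no congruence condition, then the blocks can be made to close up modulo $h$. The heart of the proof shows that such a congruence occurs only for standard polynomials. The proof of Theorem~\ref{twisted} uses neither Weil's bound nor the classification of finite simple groups. One step in the proof of Theorem~\ref{main} uses a theorem of Hrushovski \cite{Hr}.

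Section~\ref{sec:back} sets up the argument. We prove Theorem~\ref{twisted} in Section~\ref{sec:asc}, and complete the proof of Theorem~\ref{main} in Section~\ref{sec:rest}.

\section{Background material}\label{sec:back}

\subsection{The results of Glynn and Payne}

For $i\in\Z/h\Z$, let $x_i$ be the image of $X^{2^i}$ in $\F_q[X]/(X^q-X)$. Then $x_i^2=x_{i+1}$, and the products $x^E:=\prod_{i\in E}x_i$ with $E\subseteq\Z/h\Z$ form a basis. Write $f_i:=f^{2^i}$ and $f^A:=\prod_{i\in A}f_i$.

\begin{lemma}[Glynn \cite{G2}]\label{glynn}
If $\cS_f$ is a hyperoval and $A$ is a nonempty proper subset of $\Z/h\Z$, then $f^A$ has no term $x^E$ with $E\supseteq A$.
\end{lemma}

\begin{proof}
Every line meets $\cS_f$ in $0$ or $2$ points, so $\sum_{c\in\F_q}(f(c)+\mu c)^{q-1}=0$ for all $\mu\in\F_q^*$. Hence $\sum_c f(c)^tc^{q-1-t}=0$ for $0<t<q-1$. For $t=\sum_{i\in A}2^i$, this says that $x^A$ has coefficient zero in $f^A$. Write $f^A=\sum b_Ex^E$ and apply the same argument to $f(X+c)$ for every $c$. We find that $\sum_{E\supseteq A}b_Ex^{E\setminus A}$ is the zero function.
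\end{proof}

\begin{lemma}[Payne \cite{Payne}; see {\cite[Thm.~8.41]{Hirschfeld}}]\label{payne}
If $\cS_f$ is a hyperoval, $\deg(f)<q$, and each term of $f(X)$ has degree a power of $2$, then $f(X)=cX^{2^i}$ with $\gcd(i,h)=1$.
\end{lemma}

\subsection{A limit of counterexamples}

For the rest of the paper, suppose that Theorem~\ref{main} or Theorem~\ref{twisted} is false. Then there are nonstandard polynomials $f^{(\nu)}$ over fields $\F_{2^{h_\nu}}$, of bounded weight, which define hyperovals and satisfy the hypotheses with $C=\nu$. Fix a nonprincipal ultrafilter on the set of indices. The phrase ``almost all $\nu$'' refers to this ultrafilter.

Let $K$ be the ultraproduct of the fields, and $G$ the ultraproduct of their automorphism groups $\Z/h_\nu\Z$. Let $e\in G$ be the class of $1$, which acts on $K$ by squaring. The indices of the variables $x_i$ occurring in $f^{(\nu)}$ define a finite set $V\subset G$. Let $\Gamma$ be the group generated by $V$ and $e$.

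In the setting of Theorem~\ref{main}, the group $G$ is torsion-free. In the setting of Theorem~\ref{twisted}, the elements of $V\cup\{e\}$ are nonnegative multiples of a single element of infinite order. In both cases $\Gamma\cong\Z^r$, and we fix a Euclidean norm on $\Gamma\otimes\R$. Choosing representatives of a basis gives maps $\Gamma\to\Z/h_\nu\Z$. Their kernels $L_\nu$ are lattices whose shortest nonzero vectors tend to infinity along the ultrafilter.

A \emph{column} is a coset of $\Z e$, ordered so that $a$ lies below $a+e$. Let $\cR$ be the $K$-algebra with generators $x_a$ for $a\in\Gamma$ and relations $x_a^2=x_{a+e}$. It has as a basis the $x^E$ with $E\subset\Gamma$ finite. It is a domain, being a union of polynomial rings with one variable in each column. Elements of $\cR$ specialize to functions on $\F_{2^{h_\nu}}$, and a nonzero element gives a nonzero function for almost all $\nu$.

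The $f^{(\nu)}$ define an element $f\in\cR$. Let $f_a$ be its \emph{shift} by $a\in\Gamma$, obtained by applying $a$ to the coefficients and adding $a$ to all indices. By Lemma~\ref{glynn},
\begin{equation}\label{finite}
\text{if $A\subset\Gamma$ is finite and nonempty, then $f^A$ has no term $x^E$ with $E\supseteq A$.}
\end{equation}
In particular $0\notin V$. Together with the hypotheses of either theorem, this gives
\begin{equation}\label{noloop}
V\cap\{0,-e,-2e,\dots\}=\emptyset.
\end{equation}
We may compose $f$ on both sides with degree-one polynomials over $K$, which does not change $V$. We always assume that $f$ has no constant term. By Lemma~\ref{payne}, some term of $f$ involves at least two variables.

\subsection{Closed paths}

\begin{lemma}\label{close}
Let a finite set $\mathcal N\subset\Gamma$ generate $\Gamma'$. Suppose that either $\Gamma'=\Gamma$, or $r\ge2$ and $\Gamma/\Gamma'$ is finite and cyclic. Fix $R>0$. For almost all $\nu$ there are a nonzero $\omega\in L_\nu$, an integer $J>0$, and a path $(y_j)_{j\in\Z}$ in $\Gamma$ such that $y_{j+1}-y_j\in\mathcal N$, $y_{j+J}=y_j+\omega$, and
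\[
|y_i-y_j-\omega'|>R\quad\text{for all $i,j$ and all $\omega'\in L_\nu\setminus\Z\omega$.}
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone spanned by $\mathcal N$. Any sufficiently long $\omega\in\Gamma'\cap\mathcal C$ whose direction is bounded away from the boundary of $\mathcal C$ is a sum of elements of $\mathcal N$. By spacing the occurrences of each summand evenly, we obtain a periodic path within a bounded distance of the line $\R\omega$. So it suffices to find such an $\omega$ in $L_\nu$ for which $L_\nu\setminus\Z\omega$ is far from $\R\omega$. If $r=1$, take a suitable generator of $L_\nu$.

Let $r\ge2$ and $M:=[\Gamma:\Gamma']$. Take a reduced basis $b_1,\dots,b_r$ of $L_\nu$. Thus $b_r$ is longest, and its distance from the hyperplane $W$ spanned by the others is at least a constant times $|b_r|$. There is a ray in $\mathcal C$ making an angle at least $\alpha$ with both $W$ and the boundary of $\mathcal C$, where $\alpha>0$ is independent of $\nu$. We may assume that $b_r$ is on the same side of $W$ as this ray.

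Since $L_\nu/(L_\nu\cap\Gamma')$ is cyclic, $\Gamma'$ contains a primitive vector $\sum u_i^0b_i$ of $L_\nu$. By Dirichlet's theorem we can choose $u_r\equiv u_r^0\pmod M$ of the form $P\gcd(u_r^0,M)$, where $P$ is a large prime bounded independently of $\nu$. Consider the point of the ray with last coordinate $u_r$. For $i<r$, choose $u_i\equiv u_i^0\pmod M$ within $2M$ of its $i$-th coordinate, with $P\nmid u_1$. Then $\omega:=\sum u_ib_i$ lies in $\Gamma'$, is primitive in $L_\nu$, and makes an angle less than $\alpha/2$ with the ray.

If $\omega'=\sum u_i'b_i$ lies in $L_\nu\setminus\Z\omega$, then $u_r\omega'-u_r'\omega$ is a nonzero vector of $L_\nu\cap W$. So the distance from $\omega'$ to $\R\omega$ is at least $\sin(\alpha/2)/u_r$ times the length of a shortest nonzero vector of $L_\nu$. This tends to infinity.
\end{proof}

\begin{defn}
Let $A\subseteq E\subseteq\Gamma$. A \emph{scheme} for $(A,E)$ consists of a term $x^{T_a}$ of $f_a$ for each $a\in A$, together with a bounded family of integers $c_i\ge0$, such that
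\begin{equation}\label{carry}
\#\{a\in A:i\in T_a\}+c_{i-e}=1_E(i)+2c_i\qquad\text{for all }i\in\Gamma.
\end{equation}
We say that $a$ \emph{hits} the elements of $T_a$, and call $c_i$ the \emph{carry} out of $i$.
\end{defn}

By \eqref{carry}, every carry is at most $|V|$. Carries are at least halved at positions which are not hit, so they vanish except within $|V|$ places above a hit.

\begin{lemma}\label{sum}
Let $A\subseteq E$ be $\omega$-invariant sets within a distance $R_0$ of the path in Lemma~\ref{close}, with $\emptyset\ne A\ne\Gamma$. Suppose that $R$ is large in terms of $R_0$ and $V$. For each $\omega$-invariant scheme for $(A,E)$, multiply the coefficients in\/ $\F_{2^{h_\nu}}$ of the chosen terms over one period. Then the sum of these products is zero.
\end{lemma}

\begin{proof}
The $R/2$-neighborhood of the path, taken modulo $\Z\omega$, injects into $\Z/h_\nu\Z$. Hence the invariant schemes correspond to the solutions of \eqref{carry} in $\Z/h_\nu\Z$ for the images $\bar A,\bar E$ of $A,E$. There, a choice of terms has product a scalar multiple of $x^{\bar E}$ if and only if \eqref{carry} has a solution, which is then unique. So our sum is the coefficient of $x^{\bar E}$ in $(f^{(\nu)})^{\bar A}$. The set $\bar A$ is proper, because $A\ne\Gamma$ if $r=1$, and because $R$ is large if $r\ge2$. Now apply Lemma~\ref{glynn}.
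\end{proof}

\section{Proof of Theorem~\ref{twisted}}\label{sec:asc}

In this section we obtain a contradiction under the assumption that
\begin{equation}\label{asc}
\text{some homomorphism $\lambda\colon\Gamma\to\R$ is positive on $V\cup\{e\}$.}
\end{equation}
This assumption always holds in the setting of Theorem~\ref{twisted}.

Normalize $\lambda(e)=1$, and choose a basis $b_1,\dots,b_r$ of $\Gamma$ with $e\in\Z b_1$. Perturb $\lambda$ so that $2^{\lambda(b_2)},\dots,2^{\lambda(b_r)}$ are algebraically independent, and use $\lambda$ to identify $\Gamma$ with a subgroup of $\R$. Then numbers $2^a$ with $a$ in distinct columns are linearly independent over $\Q$. So a monomial $x^E$ is determined by its \emph{degree} $\sum_{a\in E}2^a$. We call the elements of $E$ the \emph{digits} of this number. Degrees add under multiplication, with carries from $a$ to $a+1$. The degree of a nonzero element of $\cR$ is the largest degree of its terms. Let $k$ be the degree of $f$, let $S$ be its set of digits, and put $\ell:=\max S$.

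\subsection{A congruence condition}

Let $u\in\cR$ involve only variables of positive index. Let $v>0$, and let $E\subset\Gamma\cap(0,v]$ be a finite set containing $v$. View $uf$ as a combination of the monomials $x^{E'}$ with $E'\subset(0,v]$, with coefficients involving only variables of index greater than $v$. The \emph{move} $(v,E)$, of \emph{length} $v$, sends $u$ to the shift by $-v$ of the coefficient of $x^E$. Moves are semilinear maps. A \emph{state of length $N$} is the result of applying to $1$ a sequence of moves of total length $N$.

We call $(\ell,S)$ the \emph{leading move}. It sends nonzero constants to nonzero constants, and it divides degrees by at least $2^\ell$. Any nonconstant $u$ as above has degree greater than $1$, so repeated leading moves send every $u$ to a constant.

\begin{lemma}\label{period}
The lengths of the nonzero constant states generate a proper subgroup of $\Gamma$.
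\end{lemma}

\begin{proof}
Suppose not, and choose finitely many sequences of moves which send $1$ to nonzero constants and whose lengths generate $\Gamma$. Append a long string of leading moves to each. Include also two long strings of leading moves whose lengths differ by $\ell$. The lengths of these \emph{blocks} still generate $\Gamma$, so we can join blocks along a path given by Lemma~\ref{close}.

Let $A$ be the set of starting points of all the moves. Let $E$ be the union of the sets $a+E_a$, where $(v_a,E_a)$ is the move starting at $a$. Then $A\subseteq E$. Also $A\ne\Gamma$, since otherwise $\Gamma=\Z\ell$ and $f$ would be a multiple of $x_\ell$.

Consider a scheme for $(A,E)$. For $a\in A$, let $u_a$ be the monomial formed by the hits above $a$ from elements less than $a$, together with the carries from positions at most $a$ to positions above $a$. For consecutive elements $a<a'$ of $A$ we have
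\[
u_a\,x^{T_a}=x^{E\cap(a,a']}\,u_{a'}.
\]
In the middle of a long string of leading moves, $2^{-a}\deg u_a$ is bounded in terms of $f$ alone. Each leading move divides this quantity by at least $2^\ell$. Hence $u_a=1$ at the end of every block. The sum in Lemma~\ref{sum} therefore factors over the blocks, and each factor is a conjugate of one of our nonzero constant states. This is a contradiction.
\end{proof}

Fix a nonzero homomorphism $\psi$ from $\Gamma$ to a group of prime order which kills the subgroup in Lemma~\ref{period}. Write $a\equiv b$ if $\psi(a)=\psi(b)$. Call $a$ \emph{even} if $a\equiv0$, and \emph{odd} otherwise. In particular $\ell$ is even. Let $U_a$ be the $K$-span of the states of length $\equiv a$. A move of length $v$ maps $U_a$ to $U_{a+v}$. By applying many leading moves to a linear combination of states, we see that
\begin{equation}\label{noconst}
\text{if $a$ is odd, then $U_a$ contains no nonzero constant.}
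\end{equation}

Say that a number $d$ has \emph{type} $a$ if it is the degree of a nonzero element of $U_a$. A \emph{run from $d$} is a sequence $0=a_0<\dots<a_j$ in which each $a_i$ with $i\ge1$ is a digit of $d+k(2^{a_0}+\dots+2^{a_{i-1}})$. Its \emph{total} is $d+k(2^{a_0}+\dots+2^{a_j})$. A run \emph{avoids} a set if none of $a_1,\dots,a_j$ lies in it. Runs start from $d=0$ unless stated otherwise. If $v$ is a digit of $t$, then the \emph{cut} of $t$ at $v$ is $\sum2^{i-v}$, summed over the digits $i>v$ of $t$.

\begin{lemma}\label{run}
Let $d$ have type $a$, and let $t$ be the total of a run $a_0,\dots,a_j$ from $d$.
\begin{enumerate}
\item The cut of $t$ at a digit $v>a_j$ has type $a+v$.
\item The top digit of $t$ is $\equiv-a$.
\item If $d$ has no digit in the group generated by $S$, then $a$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply successively the moves prescribed by the digits of the leading term. Item (2) follows from (1) and \eqref{noconst}. In (3), the sequence $0,\ell,\dots,j\ell$ is a run from $d$ in which no carries occur. For large $j$ its total has top digit $(j+1)\ell$, so (2) applies.
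\end{proof}

\begin{lemma}\label{single}
Suppose that $2^o$ has odd type. If a run avoids $o+\Z$, and its total $t$ has top digit $N$, then all of $o,o+1,\dots$ which are at most $N$ are digits of $t$.
\end{lemma}

\begin{proof}
The run is also a run from $2^o$. By Lemma~\ref{run}, the numbers $t$ and $t+2^o$ have different top digits.
\end{proof}

We will repeatedly use the following observation. If a number has all the positive positions of a column up to $N$ as digits, and we add a number having one of these positions as a digit, then the sum lacks one of them.

\subsection{The leading term}

Let $\Gamma_k$ be the group generated by $S$ and $1$. Then $\psi$ is nonzero on $\Gamma_k$. For otherwise $V$ has an odd element $v$, which we take maximal in $V\cap(v+\Gamma_k)$. Some move of length $v$ then sends $1$ to a nonzero state with no variable indexed by $\Gamma_k$, contrary to Lemma~\ref{run}(3).

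\begin{prop}\label{lead}
If $|S|\ge2$, then $\Gamma_k=\frac1m\Z$ and one of the following holds:
\begin{itemize}
\item $mS=\{1,2\}$ and $m\in\{1,4\}$;
\item $mS=\{1,2,\dots,m\}$ and $m\ge2$;
\item $mS=\{1,3,4\}$ and $m=2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $s=\ell-\delta$ be the second largest element of $S$. Cutting $k$ at $s$ shows that $2^\delta$ has type $-\delta$.

\smallskip\noindent\emph{Case 1: $1\not\equiv0$.}
Let $d$ have digits $i-\delta$ for $i\in S$ with $i>\delta$. Then $d$ has type $\delta$. Indeed, if $\delta\in S$ then $d$ is the cut of $k$ at $\delta$. If $\delta\notin S$ then $2^\delta+k$ has top digit $\ell$, so $\delta\equiv0$, and $d$ is the cut of $2^\delta+k$ at $\delta$. Both $d$ and $k-2^\ell$ have top digit $s$, so their sum has top digit $s+1$.

Suppose that $\delta>1$. Then the top two digits of $d+k$ are $\ell$ and $s+1$. Cutting at $s+1$ shows that $2^{\delta-1}$ has the odd type $\ell+1$. But $2^{\delta-1}+k$ has top digit $\ell$, a contradiction.

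Suppose that $\delta<1$. The top digit of $d+k$ is $s+1$ or $\ell+1$. It is $\equiv-\delta\equiv s$, so it is $\ell+1$. Hence $\delta$ is odd, and $S$ has an element $z<\ell$ in $\ell+\Z$. By Lemma~\ref{single}, $S$ contains all of $\delta,\delta+1,\dots$ below $\ell$. If $\ell\in\Z$, then the run $0,z$ contradicts Lemma~\ref{single}, since $2^zk$ has the digit $z+\delta<\ell$.

So $\ell\notin\Z$. Suppose that $2^o$ has type $-\delta$, where $0<o\le1$ and $o\equiv\delta$. Then $o\notin\ell+\Z$, as we see by applying Lemma~\ref{single} to the runs $0$ and $0,s$, noting that $2^sk$ has the digit $\ell$. Therefore $2^o+k$ has the digit $\ell$ and exactly one higher digit $o+j$, where $j\in\{\lfloor\ell\rfloor,\lceil\ell\rceil\}$. Since $o+j\equiv\delta$, we have $j\equiv0$, which determines $j$ independently of $o$. Cutting at $\ell$ shows that $o+j-\ell$ satisfies the same assumptions as $o$. Starting from $o=\delta$, we get an infinite nonconstant arithmetic progression in $(0,1]$, which is impossible.

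Thus $\delta=1$. By Lemma~\ref{single}, $S$ contains all positive integers up to $\ell$, so $\ell\in\Z$. Suppose that $v\in S\setminus\Z$, and take $v$ maximal in its column. Then $0,v,v+\ell$ is a run. By Lemma~\ref{single}, every integer in $(\ell,v+2\ell]$ is a digit of $2^vk+2^{v+\ell}k$. This fails for the integer in $(v+2\ell-1,v+2\ell)$. Hence $S=\{1,\dots,\ell\}$. If $\ell\ge3$, then $2$ and $6$ have types $-1$ and $-2$, although $2+k$ and $6+k$ have the same top digit. So $S=\{1,2\}$ and $m=1$.

\smallskip\noindent\emph{Case 2: $1\equiv0$.}
Now $S$ has an odd element, while all elements of $H:=\Z+\Z\ell$ are even. Call a union of cosets of $H$ \emph{full} if all its elements in $(0,\ell]$ lie in $S$. Note that if $b$ lies beyond a run and is the highest digit of its total in $b+H$, then the run can be continued by $b,b+\ell,b+2\ell,\dots$.

Consider the cuts of totals of runs at odd digits beyond the run, and keep those whose digits all lie in $(0,1]$. There is at least one: use the run $0,b$, where $b$ is the largest odd element of $S$, and cut at $b+\ell$. Call such a cut \emph{minimal} if it has as few digits as possible. Fix a minimal cut $d$, taken at $v$. Then $d\ne0$. Each digit $o$ of $d$ satisfies $v+o\equiv0$, since otherwise we could cut at $v+o$. So the union $O$ of the cosets $o+H$ consists of odd elements. We claim that
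\begin{equation}\label{allones}
\parbox{0.8\textwidth}{if a run avoids $O$, and its total $t$ has top digit $N$, then every element of $O\cap(0,N]$ is a digit of $t$.}
\end{equation}
Indeed, the run is also a run from $d$, and $N$ is a digit of $t+d$ because $N$ is even. The cut of $t+d$ at $N$ has digits only in $(0,1]$, and at most one arising from each column containing a digit of $d$. By minimality it has one from each of these columns. This proves the claim for these columns. For the run $0$, it also produces a minimal cut whose columns are those of $d$ shifted by $-\ell$. Repeating this gives the claim for all the columns $o-j\ell+\Z$ with $j\ge0$. Since $S$ is finite, $\ell$ is rational. So $H=\epsilon\Z$ for some $\epsilon>0$, these columns exhaust $O$, and \eqref{allones} follows. In particular $O$ is full.

Let a run $a_0,\dots,a_j$ avoid $O$, and continue it as above within $a_j+H$. If $O-a_j$ were not full, then the numbers $2^{b+i\ell}k$ would miss infinitely many positions in some column of $O$. The carries in that column would stop, and \eqref{allones} would fail. So $O-a_j$ is full. Applying \eqref{allones} to the run both with and without its last element, we obtain
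\begin{equation}\label{overlap}
O\cap(a_j,a_{j-1}+\ell]=\emptyset\qquad\text{if }j\ge1.
\end{equation}
Now let $o$ denote the largest element of $O\cap(0,\ell]$, so that $o>\ell-\epsilon$. By \eqref{overlap}, every element of $S\setminus O$ exceeds $o$.

First suppose that $s\notin O$. Then $O-s=O+\delta$ is full, and $o<o+\delta<\ell$. The coset $o+\delta+H$ is full and disjoint from $O$, so all its positive elements exceed $o$. This forces $\ell=\epsilon\le1$. Let $v\in S\setminus O$ with $v<\ell$. Since $\ell+o\le v+\ell$, \eqref{overlap} shows that $k+2^vk$ has no digit in $(v,\ell]$. No carry lands in this interval, so
\[
S\cap(v,\ell]=(S+v)\cap(v,\ell].
\]
Taking $v=s$ gives $\delta=\min S\in O$. Thus $2^\delta$ is a minimal cut, $O$ is a single coset, and $o=\delta$. It follows that $2\delta\in S$, and that $v+\delta\in S$ for every $v\in S\setminus\{\ell\}$. Hence $mS=\{1,\dots,L\}$, where $m:=1/\delta$ is a multiple of $L\ge3$.

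Measure positions in units of $\delta$, so that a carry moves $m$ places. Suppose that $m>L$. Adding $k$ to the number with the single digit $1$ gives the digits $2,\dots,L,m+1$. The cut at $L-1$ has digits $1,m-L+2$ and type $-2$. Adding $k$ to this cut gives top digit $m+1\not\equiv2$, a contradiction. So $m=L$.

Finally suppose that $s\in O$. Then $S\setminus O=\{\ell\}$, and $2^\delta$ is a minimal cut. So $O$ is a single coset and $\delta+H$ is full, whence $\delta+H=O=-\delta+H$. Thus $\epsilon=2\delta$. In units of $\delta=1/m$ we have $S=\{1,3,\dots,L-1,L\}$ with $\gcd(L,m)=2$, and ``even'' and ``odd'' have their usual meanings.

If $m\ge4$, consider the run $0,L-1$. Its total has top digit at least $L+m$, and its odd digits are $1,3,\dots,L-1,2L-1$. Every odd column contains the digit of a minimal cut, so Lemma~\ref{single} applies to all odd columns except that of $L-1$. The position $L+1$ now forces $L=2$, and then the position $5$ forces $m=4$.

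If $m=2$ and $L\ge6$, start from $0$ and alternately add $k$ and cut, cutting at $L-3$, $2$ and $L-3$. The resulting digit sets are $\{2,3\}$, $\{L-2,L-1\}$ and $\{1,3,4\}$. The last has even type, but adding $k$ to it gives top digit $L+1$. Hence $L\in\{2,4\}$ when $m=2$.
\end{proof}

\subsection{The remaining terms}

For $u\in\cR$, write $u=u_0+x_v\,\partial_vu$, where neither $u_0$ nor $\partial_vu$ involves $x_v$.

\begin{lemma}\label{nolinear}
We have $|S|\ge2$.
\end{lemma}

\begin{proof}
Suppose that $S=\{\ell\}$. For each $v\in V$, some move of length $v$ sends $1$ to a nonzero state, and all its variables have index less than $\ell$. By Lemma~\ref{run}(2), $v$ is even. So $1$ is odd. Therefore, in a product of at most three polynomials in even-indexed variables, these variables behave as independent indeterminates.

Let $x_v$ and $x_{v'}$ occur in the same term of $f$, with $v<v'$. If $v'-v\in V$, then $\partial_vf\cdot f_v$ involves $x_{v'+1}$. Otherwise
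\[
\partial_{v'}(\partial_vf\cdot f_v)\cdot f_{v'}=\partial_{v'}\partial_vf\cdot f_vf_{v'}
\]
involves $x_{v+v'+1}$. In either case there is some $u\in U_0$ for which $uf$ involves a variable of odd index. A suitable move at the highest such index gives a nonzero state of odd length with no variable of even index. This contradicts Lemma~\ref{run}(3).
\end{proof}

So Proposition~\ref{lead} applies. In each of its cases $\delta:=1/m$ is odd, and the second largest element of $S$ is $s=\ell-\delta$.

\begin{lemma}\label{foreign}
We have $\Gamma=\Gamma_k$.
\end{lemma}

\begin{proof}
Call a digit outside $\Gamma_k$, or a term having such a digit, \emph{foreign}. Let $u\in U_a$, and let $v$ be the highest foreign digit of the foreign term of $uf$ of largest degree. The move at $v$ prescribed by this term yields an element whose degree has no digit in $\Gamma_k$. So $v\equiv-a$ by Lemma~\ref{run}(3).

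Suppose that $f$ has a foreign term, and let $k'$ be the largest degree of such a term. Taking $u=1$ shows that the highest foreign digit $v$ of $k'$ is even. Now let $u\in U_{-\delta}$ be the result of the move $(s,S\setminus\{\ell\})$ on $1$. It has degree $2^\delta$. Since $v\not\equiv\delta$, the largest foreign degree in $uf$ is not $2^\delta+k'$. So $u$ has a foreign term. As $2^\delta\le2$, the largest foreign degree in $u$ is $2^z$ for some $z\in(0,\delta)$, and we must have $2^z+k\ge2^\delta+k'$.

If this inequality is strict, then the move $(\ell,S\cup\{z\})$ sends $u$ to a nonzero constant, contrary to \eqref{noconst}. If equality holds, then $z=v$ is even. But the move $(s+z,(S\setminus\{\ell\})\cup\{s+z\})$ sends $1$ to a nonzero constant, so $z\equiv\delta$. This is again a contradiction.
\end{proof}

From now on we measure positions in units of $\delta$. Thus $\Gamma=\Z$, and $x_i$ specializes to $X^{\gamma^i}$, where $\gamma$ is an $m$-th root of Frobenius. Any term of $f$ whose digits include $S\setminus\{\ell\}$ has digit set $S$ or $S\setminus\{\ell\}$, or else $S=\{1,3,4\}$ and the term is $x_1x_2x_3$. The last possibility is excluded by \eqref{noconst} and the move $(3,\{1,2,3\})$. So after translating $X$ and scaling, we may assume that $f$ is monic and has no term $x^{S\setminus\{\ell\}}$. All of the above applies to this new $f$, and now $x_1\in U_{-1}$.

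If $f=x^S$, then almost all $f^{(\nu)}$ are standard. (In the case of $X^6$, the integer $h_\nu$ is odd because $f^{(\nu)}$ is a permutation.) So let $x^{S'}$ be the term of second largest degree. If $u\in U_a$ is a monomial, and $v$ is the top digit of $ux^{S'}$, then the move at $v$ prescribed by $ux^{S'}$ sends $u$ to a nonzero constant, plus possibly the monomial obtained by cutting $ux^S$ at $v$. The latter occurs only if the digits of $ux^{S'}$ are an initial segment of those of $ux^S$. If it does not occur, or if it lies in $U_{a+v}$, then $v\equiv-a$. We apply this in each case.

If $S=\{1,2\}$, then $S'=\{j\}$ with $j\ne1$. Taking $u=1$ and $u=x_1$ gives $j\equiv0$ and $j\equiv1$, which is impossible.

If $S=\{1,\dots,m\}$, put $u_i:=x_1\cdots x_i$. For $0\le i\le m-2$, the move $(m-1,\{i+1,\dots,m-1\})$ sends $u_i$ to $u_{i+1}$. So $u_i\in U_{-i}$ for $0\le i<m$. Every cut of $u_ix^S=x_{i+1}\cdots x_{i+m}$ is one of these monomials, so the top digit of $u_ix^{S'}$ is $\equiv i$ for $0\le i<m$. It therefore changes each time $i$ increases. This forces $1,2,\dots,m-1\in S'$ in turn, contrary to our normalization.

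Finally let $S=\{1,3,4\}$, so that $x_i^2=x_{i+2}$, and write $\sigma$ for $\gamma$. If $S'\ne\{1\}$, then the top digit of $x^{S'}$ is even and that of $x_1x^{S'}$ is odd. So $S'$ contains all positive odd numbers below its maximum, whence $S'=\{1,2\}$. In either case
\[
f=x_1x_3x_4+bx_1x_2+cx_1+c_2x_2+c_3x_3.
\]
The move $(3,\{3\})$ on $1$ gives $c_3=0$, and the move $(2,\{1,2\})$ on $x_1$ gives $c_2=0$. Apply the move $(1,\{1\})$ to $1$ and subtract a multiple of $x_1$. This shows that $x_2x_3+c'\in U_1$, where $(c')^\sigma=c$. Now
\[
(x_2x_3+c')f=x_1\bigl(x_2x_4x_5+(b+c')x_3x_4+cx_2x_3+bc'x_2+cc'\bigr),
\]
so the move $(4,\{1,3,4\})$ gives $b=c'$. Thus $c=b^\sigma$, and $b\ne0$. Since $\sigma+1$ is invertible modulo $2^{h_\nu}-1$, there is some $\alpha\in K$ with $\alpha^{2\sigma+2}=b$. Then
\[
\alpha^{-3\sigma-4}f(\alpha X)=X^{3\sigma+4}+X^{\sigma+2}+X^\sigma,
\]
so almost all $f^{(\nu)}$ are standard. This contradiction shows that \eqref{asc} is impossible, and proves Theorem~\ref{twisted}.\qed

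\section{Proof of Theorem~\ref{main}}\label{sec:rest}

We may now assume that we are in the setting of Theorem~\ref{main} and that \eqref{asc} fails. Since $\cR$ is a domain, we can replace $f$ by $f(X+\alpha)+f(\alpha)$, for a suitable $\alpha\in K$, so that whenever $x^T$ is a term of $f$, so is $x^{T'}$ for every nonempty $T'\subseteq T$. A \emph{scheme for $A$} will mean a scheme for $(A,A)$. If $A$ is finite and nonempty, or is as in Lemma~\ref{sum}, then there cannot be exactly one scheme for $A$.

\begin{prop}\label{rank}
We have $r=1$.
\end{prop}

\begin{proof}
Suppose that $r\ge2$. Call an element of $V$ \emph{basic} if it is the lowest element of $V$ in its column. Say that $a$ \emph{covers} $b$ if some element of $a+V$ lies at or below $b$ in its column. For the sets $A$ used below, each column contains only finitely many hits and elements of $A$. So in each column, the product of the variables hit equals the product of the $x_a$ with $a\in A$. In particular, each hit lies at or below an element of $A$.

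As \eqref{asc} fails, some nonempty sum of elements of $V\cup\{e\}$ is zero. Hence some nonempty sum of basic elements equals $-je$ with $j\ge0$. Suppose that $j=0$ for all such sums, and let $A$ be the cycle formed by the partial sums of a shortest one. By minimality, each element of $A$ covers only its successor, so there is exactly one scheme for $A$. Therefore some sum of basic elements equals $-je$ with $j>0$.

Let $\pi$ be the orthogonal projection along $e$, and let $\ell$ be a basic element with $|\pi\ell|$ maximal. Then $\pi\ell\ne0$. Also $-\ell\notin V$, since otherwise \eqref{noloop} would give exactly one scheme for $\{0,\ell\}$.

Given a finite sequence of basic elements with sum $y$, form the doubly infinite walk whose steps are this sequence, preceded and followed by steps $\ell$. Whenever a point covers a later point other than its successor, replace the steps between them by one basic step. This lowers the rest of the walk by a nonnegative multiple of $e$. Only finitely many replacements are possible, because no step has a longer projection than $\ell$. We obtain a walk in which no point covers a later point other than its successor. In particular its points are distinct. A finite piece of this walk, with long straight stretches at both ends, has displacement in $y-ie+\Z\ell$ for some $i\ge0$.

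Construct such a piece for each basic element, and for a sequence with sum $-je$ where $j>0$. Include two long straight pieces whose displacements differ by $\ell$. The displacements generate a group $\Gamma'$ such that $\Gamma/\Gamma'$ is finite and generated by $e$. Join pieces along a path given by Lemma~\ref{close} to obtain a periodic walk $A=\{a_i\}$. One scheme for $A$ is given by $T_{a_i}=\{a_{i+1}\}$. We show that there is no other.

Let $a_i$ be in the middle of a straight stretch. By \eqref{noloop} and the choice of $\ell$, its column can be hit only by $a_{i-1}$, at $a_i$, and by $a_{i+1}$, at distinct positions below $a_i$. The latter hits cannot have product $x_{a_i}$. So the first hit occurs and no others do. Thus $T_{a_i}=\{a_{i+1}\}$ in the middle of each stretch.

Now proceed forward along the walk, cancelling each $x_{a_i}$ against the hit from its predecessor. When we reach $a_i$, each of its hits must lie at or below a later point of the walk. That point can only be $a_{i+1}$, and the step to it is basic, so $T_{a_i}=\{a_{i+1}\}$. Hence the scheme is unique, a contradiction.
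\end{proof}

Identify $\Gamma$ with $\Z$ so that $e=m>0$, and put $p:=-\min V>0$. Let $\theta$ be the real number $2^{1/m}$, give $x^T$ the degree $\sum_{i\in T}\theta^i$, and let $k$ be the degree of $f$. As before, distinct monomials have distinct degrees.

We use the following theorem of Hrushovski \cite{Hr}; see also \cite{SV} and \cite[\S3]{RK}. If $j_\nu\to\infty$, then the ultraproduct $(\Omega,\phi)$ of the fields $\overline\F_2$ with the automorphisms $X\mapsto X^{2^{j_\nu}}$ is existentially closed. That is, a finite system of difference equations and inequations over $\Omega$ has a solution in $\Omega$ whenever it has one in a field with an automorphism extending $(\Omega,\phi)$.

\begin{lemma}\label{contract}
We have $k<1$.
\end{lemma}

\begin{proof}
Since $0\notin V$, we have $k\ne1$. Suppose that $k>1$. Let $\mathbb K:=K((t^\R))$ be the field of Hahn series, with valuation $\operatorname{ord}$. Let $a\in\Gamma$ act on the coefficients and by $t^y\mapsto t^{\theta^ay}$, and denote this action by a subscript. Then $e$ acts by squaring, so $f$ defines a function on $\mathbb K$. The element $\mu:=tf(t^{-1})$ has order $1-k$. We will find a solution of $f(\xi)=\mu\xi$ other than $0$ and $t^{-1}$.

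Write $f=cx_{-p}+f^*$, where $c\ne0$ and all terms of $f^*$ have degree at least $d$, for some $d>\theta^{-p}$. Our equation is
\[
\xi=\Phi(\xi):=\bigl(c^{-1}(\mu\xi+f^*(\xi))\bigr)_p.
\]
Put $y:=(k-1)/(1-\theta^{-p})>0$. Since $p$ is coprime to almost all $h_\nu$, the map $\beta\mapsto\beta_{-p}/\beta$ permutes $K^*$. So there is $\xi_0=\beta t^y$ with $\beta\ne0$ and $\operatorname{ord}(\Phi(\xi_0)-\xi_0)\ge y+\epsilon$ for some $\epsilon>0$. If $\xi,\xi'$ lie in the ball $\operatorname{ord}(\xi-\xi_0)\ge y+\epsilon$ and $\operatorname{ord}(\xi-\xi')=y+\epsilon'$, then
\[
\operatorname{ord}(\Phi(\xi)-\Phi(\xi'))\ge\min(y+\theta^p\epsilon',\ \theta^pdy+\epsilon').
\]
Thus $\Phi$ is a contraction of this complete ball. Its fixed point is the desired third solution.

Write $h_\nu=mj_\nu+b$, where $0\le b<m$ is the same for almost all $\nu$. Then $\gcd(b,m)=1$. With $(\Omega,\phi)$ as above, $K$ is the set of solutions in $\Omega$ of $\phi^m(\alpha)^{2^b}=\alpha$, and $\phi$ acts on $K$ as $-b\in\Gamma$. Extend $\phi$ to $\Omega((t^\R))$ by $t^y\mapsto t^{\theta^{-b}y}$. All elements of $\mathbb K$ then satisfy the same equation, and the action of $\Gamma$ on $\mathbb K$ is generated by $\phi$ and squaring. By Hrushovski's theorem, there is some $\mu\in K$ for which $f(X)=\mu X$ has three solutions in $K$. This gives three collinear points of $\cS_{f^{(\nu)}}$ for almost all $\nu$, a contradiction.
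\end{proof}

In particular $V\subseteq[-p,-1]$, and $p\ge2$ since $|V|\ge2$. By \eqref{noloop}, no element can hit its own column. A \emph{straight stretch} of $A\subset\Z$ is an interval in which $A$ is an arithmetic progression with difference $p$.

\begin{lemma}\label{clean}
In any scheme for $A$, there are no carries in a straight stretch except within a bounded distance of its ends. The bound depends only on $f$.
\end{lemma}

\begin{proof}
Away from the top of the stretch, each position is hit at most once. So, going upward, the carries soon become at most $1$, and once they vanish in a column they remain zero. They soon vanish in every column containing a point of the progression, after which each $a\in A$ is hit by $a+p$.

Suppose that a carry persists in another column throughout $[a-jp,a)$, where $a\in A$. Then all positions of this column in the interval are hit, and their degrees sum to at least $\theta^a-2\theta^{a-jp}$. Comparing degrees gives
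\[
k\sum_{i=0}^{j-1}\theta^{a-ip}\ge\sum_{i=1}^{j}\theta^{a-ip}+\theta^a-2\theta^{a-jp}.
\]
Hence $1-k\le\theta^{-jp}$, which bounds $j$ by Lemma~\ref{contract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We join finite pieces of sets of the form
\[
\{\dots,2p,p,0\}\cup B\cup\{z,z-p,z-2p,\dots\},
\]
where $B$ is finite and each piece has long straight stretches at both ends. The displacement of such a piece is congruent to $z$ modulo $p$. By Lemma~\ref{clean}, a scheme for the joined set splits into one identity in $\cR$ for each piece. Namely, the product of the $x^{T_a}$, over all points but the lowest, equals the product of the $x_a$, over all points but the highest. Call $(B,z)$ \emph{good} if this identity has exactly one solution. By Lemmas~\ref{close} and \ref{sum}, it suffices to show that $p$ and the numbers $z$ from good pairs generate $\Z$.

First we show that $(\emptyset,v)$ is good for every $v\in V$. Cancelling from the top gives $T_{jp}=\{(j-1)p\}$ for $j\ge1$. Then $T_0$ lies in the column of $v$, since $v-p<-p$. Only $0$ and $v$ could hit the same position, and $v$ cannot hit its own column. So there are no carries, and each point must hit exactly the next one.

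Let $D:=\gcd V$. If $D=1$ then we are done. Otherwise $\gcd(D,m)=1$, and it suffices to find a good pair with $z\equiv m\pmod D$. Let $v'$ be the least index occurring in a term of $f$ with at least two variables, and let $x_vx_{v'}$ be a term of $f$ with $v>v'$.
\begin{itemize}
\item If $v'-v\in V$, put $B:=\{v\}$ and $y:=v'$.
\item Otherwise, put $B:=\{v,v'\}$ and $y:=\min\bigl((v+V)\cap(v'+V)\bigr)$, so that $y\le v+v'<v'$.
\end{itemize}
Put $z:=y+m$. One solution has $T_0=\{v,v'\}$, $T_b=\{y\}$ for $b\in B$, and $T_a=\{a-p\}$ for all other $a$.

Consider any solution. The points $z,z-p,\dots$ hit only positions less than $z$ and congruent to $m$ modulo $D$, each at most once. All other hits are multiples of $D$. Only $0$ and the elements of $B$ can share a hit.

Each $b\in B$ can be hit only by $0$, and any carry in the column of $b$ must originate in a shared hit involving $0$. So $T_0$ meets the column of each $b\in B$. If $|T_0|=1$, then $B$ lies in one column, in which there are no carries, so $T_0=B=\{v\}$. But then there are no carries at all, and $x_z$ is not produced. Hence $|T_0|\ge2$, and so all elements of $T_0$ are at least $v'$.

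It follows that every shared hit is at a multiple of $D$ which is at least $y$. Working upward through each column, we see that any carry has size $1$ and lands at a position which is at least $z$ and congruent to $m$ modulo $D$. Such a position is not hit, so it must belong to our set, and therefore it equals $z$. Thus the only carry is from $y$ to $z$. Every position other than $y$ and $z$ is then hit once if it belongs to the set, and is not hit otherwise. This determines all the $T_a$, so $(B,z)$ is good. This contradiction completes the proof.
\end{proof}

\end{document}
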